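\documentclass[fleqn,12pt]{article}
\usepackage[margin=2.5cm]{geometry}
\usepackage{amsmath,amssymb}
\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\renewcommand{\Re}{\mathrm{Re}\,}
\renewcommand{\Im}{\mathrm{Im}\,}
\newcommand{\sy}{\mathrm{sym}}
\newcommand{\br}{\mathrm{br}}

\title{Baryogenesis in the nMSSM: an exact phase transition criterion\\
and a sum rule for the electron EDM}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We treat electroweak baryogenesis in the CP-violating nMSSM analytically. We
find a necessary and sufficient condition for a tree-level first-order
transition, valid above an explicit heavy Higgs mass. For heavy sfermions,
gauginos and second doublet, we show that the two-loop electron EDM equals a
positive factor times the sine of the phase jump of $\mu$ across the bubble
wall. The EDM then bounds the CP-violating force for every wall profile, and
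the bounds are sharp.
\end{abstract}

\section{Introduction to Baryogenesis with a Singlet}

Electroweak baryogenesis (EWBG) attributes the observed asymmetry
$\eta\approx 8.7\times10^{-11}$ to the bubble walls of the electroweak phase
transition. Since sphalerons already violate baryon number, a model has to
supply a first-order transition and CP violation in the wall. It must do so
without inducing large electric dipole moments (EDMs).

Huber, Konstandin, Prokopec and Schmidt~\cite{HKPS1,HKPS2} argued that the
nMSSM achieves this without fine tuning. In random samples they found that the
approximate criterion of Ref.~\cite{MMW} predicts the order of the transition
even with CP violation, and that the varying phase of $\mu$ often yields enough
baryons. They regarded the two-loop EDMs as small. The limit on the electron
EDM has since fallen by a factor of about 400, to
$|d_e|<4.1\times10^{-30}\,e\,$cm~\cite{JILA}.

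Later work analysed the transition with a single Higgs direction~\cite{EKR} and
computed the two-loop EDMs of the NMSSM~\cite{CHLS,KMNW,Revisit}. Correlations
between baryogenesis sources and EDMs were studied in other models in
Refs.~\cite{EGKR,FHS}. Singlet models can keep the EDM small through
cancellations between phases~\cite{BGS}, vanishing Higgs--singlet
mixing~\cite{DGK} or degenerate scalars~\cite{IS}. We know of no bound on the
nMSSM source that covers all scalar spectra and wall profiles.

We obtain three results.
(i)~A complex version of the criterion of Ref.~\cite{MMW} is exact in the full
field space above an explicit mass threshold, and can fail below it.
(ii)~With real parameters, no phase of the nMSSM breaks CP.
(iii)~When the remaining superpartners and the second doublet decouple, the
EDM fixes the phase jump across the wall, Eq.~(\ref{sumrule}), and bounds the
force, Eq.~(\ref{main}). The third is our main result.

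\section{The CP-violating force in the transport equations}

For heavy gauginos the light chargino is a Dirac Higgsino of mass
$\mu(z)=|\mu|e^{i\theta}$, where $z$ is the coordinate normal to the wall in
its rest frame. The gradient expansion of the Kadanoff-Baym equations gives a
Vlasov equation with the force~\cite{KPSW}
\be
F_s=-\frac{(|\mu|^2)'}{2\omega_s}
+\frac{s\,J'}{2\omega_0\sqrt{\omega_0^2-k_\parallel^2}},
\qquad J=|\mu|^2\theta'=\Im(\mu^*\mu').
\ee
Here $s$ is the spin, $\omega_0^2=k^2+|\mu|^2$, and $\omega_s-\omega_0$ is
proportional to $sJ$. For a given CP-even background, the asymmetry produced
by this force is linear in $J(z)$. A bound on $J$ therefore applies to every
treatment of the collision terms.

\section{EWBG in the nMSSM with two doublets}

With $K=|H_1|^2+|H_2|^2$ and $P=H_1\cdot H_2$, the Higgs potential
is~\cite{HKPS2,MMW}
\begin{align}
V&=m_1^2|H_1|^2+m_2^2|H_2|^2+(m_s^2+\lambda^2K)|S|^2
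+2\Re(t_sS+a_\lambda SP-m_{12}^2P)+V_4,\label{V}\\
V_4&=\lambda^2|P|^2+\frac{\bar g^2}{8}\big(|H_2|^2-|H_1|^2\big)^2
+\frac{g^2}{2}|H_1^\dagger H_2|^2+\delta|H_2|^4 .\nonumber
\end{align}
We take $\lambda>0$ and $m_s^2>0$, and let $t_s$ and $a_\lambda$ be complex.
The coupling $\delta\ge0$ represents the stop correction. In this section we
use the mean-field approximation, as does the criterion we improve. The
dimensionful parameters, which include the thermal masses, may be arbitrary
continuous functions of $T$.

We use the standard bilinear variables~\cite{MMNN}
\be
2P=K(n_1+in_2),\quad |H_2|^2-|H_1|^2=Kn_3,\quad
|H_1^\dagger H_2|^2=\tfrac14K^2(1-|n|^2).
\ee
The vector $n$ fills the unit ball, whose interior describes the
charge-breaking directions. Then $V_4=K^2\Lambda(n)$ with
\be
\Lambda=\Lambda_0+\frac{g^2}{8}(1-|n|^2)>0,\qquad
\Lambda_0=\frac{\lambda^2}{4}(n_1^2+n_2^2)+\frac{\bar g^2}{8}n_3^2
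+\frac{\delta}{4}(1+n_3)^2 .
\ee

\subsection{Electroweak phase transition}

The symmetric phase lies at $K=0$, $S_0=-t_s^*/m_s^2$. Let $m_0^2$ and
$m_0^2+M_H^2$ be the eigenvalues of the doublet mass matrix there, and let
$n_0=(\sin2\beta\cos q,\,\sin2\beta\sin q,\,-\cos2\beta)$ be the light
direction. Let $T_c$ be a temperature at which this phase ceases to be the
global minimum. The transition is first order if a state with $K>0$ is
degenerate with it at $T_c$.

With all parameters taken at $T_c$, we claim that the transition is first
order if
\be
\Big|\tilde a-\frac{\lambda^2t_s}{m_s^2}\Big|>m_s\tilde\lambda,\qquad
\tilde a=\frac{a_\lambda}{2}\,e^{iq}\sin2\beta,\qquad
\tilde\lambda^2=\Lambda(n_0).
\label{crit}
\ee
This condition is also necessary whenever
\be
M_H>M_*\equiv\frac{|a_\lambda|}{\lambda}
+m_s\max\Big(1,\frac{\sqrt{\bar g^2/2+\delta}}{\lambda}\Big).
\label{Mstar}
\ee
For real parameters and $\delta=0$, Eq.~(\ref{crit}) is the inequality obtained
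in Ref.~\cite{MMW} along one fixed field direction.

To prove this, write $S=S_0+\sigma$ and
$\ell(n)=\frac12a_\lambda(n_1+in_2)-\lambda^2t_s/m_s^2$. The terms containing
$\sigma$ are $(m_s^2+\lambda^2K)|\sigma|^2+2K\,\Re(\ell\sigma)$. Minimizing
them gives
\be
\frac{V-V_\sy}{K}=m_0^2+\frac{M_H^2}{2}(1-n\cdot n_0)
-\Big[\frac{K|\ell|^2}{m_s^2+\lambda^2K}-K\Lambda\Big].
\ee
Set $\chi(n)=|\ell|-m_s\sqrt\Lambda$ and $\chi_+=\max(\chi,0)$. If $\chi>0$,
the bracket has the maximum $\chi^2/\lambda^2$, at
$K=m_s\chi/(\lambda^2\sqrt\Lambda)$. If $\chi\le0$, it is negative for all
$K>0$ and tends to zero as $K\to0$. Hence the symmetric phase is the global
minimum exactly when
\be
m_0^2\ge B\equiv\max_{|n|\le1}
\Big[\frac{\chi_+(n)^2}{\lambda^2}-\frac{M_H^2}{2}(1-n\cdot n_0)\Big].
\label{B}
\ee
By continuity $m_0^2=B$ at $T_c$. For any $M_H$, the transition is thus first
order if and only if this maximum is attained at some $n$ with $\chi(n)>0$.

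Eq.~(\ref{crit}) says that $\chi(n_0)>0$. In that case $B>0$, so every
maximizer has $\chi>0$, which proves sufficiency.

Now suppose $\chi(n_0)\le0$. The function $\chi_0=|\ell|-m_s\sqrt{\Lambda_0}$
satisfies $\chi_0\ge\chi$, with equality at $n_0$. Both $|\ell|$ and
$\sqrt{\Lambda_0}$ are Euclidean norms of affine functions of $n$. Their
Lipschitz constants are at most $|a_\lambda|/2$ and
$\frac12\max(\lambda,\sqrt{\bar g^2/2+\delta})$, respectively. Therefore
\be
\frac{\chi_+(n)^2}{\lambda^2}\le\frac{M_*^2}{4}|n-n_0|^2
\le\frac{M_*^2}{2}(1-n\cdot n_0).
\ee
For $M_H>M_*$ the maximum in Eq.~(\ref{B}) is then zero. It is attained only
at $n_0$, where $\chi\le0$, and this proves necessity. In particular, the
criterion receives no corrections in powers of $1/M_H^2$.

The first term of $M_*$ cannot be lowered. Take $t_s=m_{12}^2=0$ and
$m_1^2>m_2^2$. Then $n_0=(0,0,1)$ and Eq.~(\ref{crit}) fails. However, the
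direction $n=(\sin\vartheta,0,\cos\vartheta)$ makes $B$ positive as soon as
\be
|a_\lambda|\cos\frac\vartheta2-\frac{m_s\sqrt\Lambda}{\sin(\vartheta/2)}
>\lambda M_H .
\ee
For any $M_H<|a_\lambda|/\lambda$ this holds if we choose first $\vartheta$ and
then $m_s$ small enough. The inequalities are strict, so they survive small
nonzero $t_s$ and $m_{12}^2$.

These statements concern the critical temperature. Whether bubbles nucleate is
a separate question~\cite{Baum}.

\subsection{Absence of transitional CP violation}

The scan of Ref.~\cite{HKPS2} found no CP-violating phases for real parameters.
None exist, at any temperature. The analogous result for the vacuum of the
$\mathbb Z_3$ NMSSM is due to Rom\~ao~\cite{Romao}.

Let $t_s$, $a_\lambda$ and $m_{12}^2$ be real. We assume that $t_sa_\lambda$
and $m_{12}^2$ do not both vanish, since otherwise $V$ has an extra $U(1)$
symmetry. Minimizing over the singlet gives
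$S=-(t_s+a_\lambda P^*)/(m_s^2+\lambda^2K)$. With
$n_1+in_2=n_\perp e^{i\psi}$, the only term that depends on $\psi$ is then
\be
-Kn_\perp\,c(K)\cos\psi,\qquad
c(K)=m_{12}^2+\frac{t_sa_\lambda}{m_s^2+\lambda^2K}.
\ee
A stationary point with $\Im P\ne0$ requires $c(K)=0$. This forces
$t_sa_\lambda\neq0$ and hence $c'(K)\ne0$. At such a point
$\partial_\psi^2V=0$, while
$\partial_\psi\partial_KV=Kn_\perp c'\sin\psi\ne0$, so it is a saddle. Thus $P$
and $S$ are real in every local minimum.

\section{EWBG with a heavy second doublet}

We now decouple the sfermions, the gauginos and the second doublet, keeping
$\tilde a$ fixed. Besides the Standard Model there remain the singlet, the
Higgsinos with $\mu=-\lambda S$, and the singlino. With $\phi^2=H^\dagger H$,
\be
V=M^2\phi^2+\tilde\lambda^2\phi^4+(m_s^2+\lambda^2\phi^2)|S|^2
+2\Re\big[(t_s+\tilde a\phi^2)S\big].
\label{Vlow}
\ee
From here on $m_s^2$ is the zero-temperature parameter. The only CP-odd
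invariant is
\be
I=\Im(t_s\tilde a^*).
\ee

Two properties of this theory will be needed.
(a)~Up to terms linear in $S$, the potential depends on the singlet only
through $|S-S_\infty|^2$, where $S_\infty=-\tilde a^*/\lambda^2$.
(b)~The phases of the three fermion bilinears $\mu\tilde H_1\tilde H_2$,
$\tilde S\tilde H_1H_2$ and $\tilde S\tilde H_2H_1$ can be absorbed into the
three fermion fields. Hence the fermion masses depend on the singlet only
through $|S|^2$.

\subsection{CP violation in the bubble wall}

At one loop the plasma adds
$\sum_i(\partial m_i^2/\partial S^*)\int d^3k\,f_i/[(2\pi)^32E_i]$ to the field
equation of the singlet. By (a) and (b), this is a real multiple of
$S-S_\infty$ plus a real multiple of $S$. This holds without a
high-temperature expansion, and whether or not the $f_i$ are thermal. We
neglect the gradient corrections to this term and the back-reaction of CP-odd
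densities. A steadily moving planar wall then obeys
\be
-S''+wS=-t_s^*-\tilde a^*\rho,\qquad w=m_s^2+\Pi+\lambda^2\rho,
\label{eom}
\ee
with real functions $\rho(z)$ and $\Pi(z)$. Here $\rho$ is $\phi^2$ plus the
bosonic contribution, and $\Pi$ is the fermionic thermal mass. At high
temperature $\rho=\phi^2+T^2/6$ and $\Pi=\lambda^2T^2/6$.

We assume only that $\rho$ and $\Pi$ are bounded, piecewise continuous and
have limits in the two phases, and that $m_-^2>0$, where
\be
y(z)=m_s^2+\inf\Pi+\lambda^2\rho(z),\qquad m_-^2=\inf y,\qquad m_+^2=\sup y .
\ee
For a monotonic wall with constant $\Pi$, the numbers $m_\pm^2$ are the values
of $w$, the squared singlet mass, in the two phases.

Far from the wall $S=-(t_s^*+\tilde a^*\rho)/w$. The jump $\Delta\theta$ of the
phase of $\mu$ is therefore given by
\be
|\mu_\sy\mu_\br|\sin\Delta\theta=\Im(\mu_\sy^*\mu_\br)
=\lambda^2I\,\frac{\rho_\br-\rho_\sy}{w_\sy w_\br}.
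\label{jump}
\ee
Inside the wall we claim that
\be
|J|\le|I|\Big(\frac1{m_-}-\frac1{m_+}\Big),\quad
|J'|\le|I|\Big(\frac{m_+^2}{m_-^2}-1\Big),\quad
\int\! dz\,|J|\le|I|\,\mathrm{Var}\,\frac1y ,
\label{wall}
\ee
where Var is the total variation. For monotonic $\rho$ it equals
$m_-^{-2}-m_+^{-2}$.

For the proof, let $G=(-\partial_z^2+w)^{-1}$ act on bounded functions. Since
$w\ge y\ge m_-^2>0$, it has a positive kernel, and $Gw=1$. Define $u=G1$,
$p=Gy$ and $r=p/u$. Positivity gives
\be
m_-^2\le r\le m_+^2,\qquad p\le1,\qquad 0<u\le 1/r .
\ee
The bounded solution of Eq.~(\ref{eom}) is
\be
S=-\Big[t_s^*-\frac{\tilde a^*}{\lambda^2}(m_s^2+\inf\Pi)\Big]u
-\frac{\tilde a^*}{\lambda^2}\,p .
\ee
Using $u''=wu-1$ and $p''=wp-y$, we find
\be
J=Ij,\qquad j=up'-pu'=u^2r',\qquad j'=u(r-y).
\ee
It follows that $|j'|\le|1-y/r|$, which gives the second bound.

Next, consider a maximal interval on which $j>0$. The case $j<0$ follows from
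$z\to-z$. The function $j$ tends to zero at both ends, also if an end is at
infinity, because $u'$ and $p'$ vanish there. On the interval $r$ increases
from some $r_1$ to some $r_2$, and $(j^2)'=2u^3(r-y)r'$. We integrate this from
the left end using $y\ge m_-^2$, and from the right end using $y\le m_+^2$.
With $u\le1/r$ this gives
\be
j^2\le2\int_{m_-^2}^r\!dx\,\frac{x-m_-^2}{x^3}=\frac{(r-m_-^2)^2}{m_-^2r^2},
\qquad
j^2\le2\int_r^{m_+^2}\!dx\,\frac{m_+^2-x}{x^3}=\frac{(m_+^2-r)^2}{m_+^2r^2}.
\ee
The first expression increases with $r$ and the second decreases. They meet at
$r=m_-m_+$, where both equal $(1/m_--1/m_+)^2$. This proves the first bound.

Finally, on the same interval $\int j\,dz=\int u^2dr\le1/r_1-1/r_2$.
Arbitrarily close to the left end there are points with $j'>0$, that is $y<r$.
Arbitrarily close to the right end there are points with $y>r$. Hence
$\inf y\le r_1$ and $\sup y\ge r_2$ on the interval, so $1/r_1-1/r_2$ is at
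most the variation of $1/y$ there. Summing over the intervals proves the third
bound.

All three bounds are sharp within this class of profiles. For constant $\Pi$
we have $p=1$ and $j=-u'$, so $\mu(z)$ moves along a straight line in the
complex plane. The third bound is then an equality for every monotonic wall.
For a step from $y=m_-^2$ to $y=m_+^2$, matching the two exponentials in $u$
gives $j(0)=1/m_--1/m_+$. For a narrow peak of height $m_+^2$ on the background
$m_-^2$, the derivative $j'=1-uy$ approaches $1-m_+^2/m_-^2$.

\subsection{The electron EDM}

We work at two loops and to first order in $m_e$. By property (a), the
potential is symmetric under a reflection of $S$ in a line through $S_\infty$.
Combined with the usual CP transformation of the other fields, this forbids an
EDM from diagrams without a Higgsino or singlino loop. By property (b), such a
loop violates CP only if a singlet is attached to it, so the $WW$ diagrams
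vanish. Diagrams with two scalars on the electron line, or with scalar--$Z$
mixing, are of order $m_e^3$. What remains are the Barr--Zee
diagrams~\cite{BZ} with a charged Higgsino loop, one scalar, and a photon or
$Z$.

Let the vacuum be $\phi=v\approx174$~GeV, $S=S_v$, with $\mu_v=-\lambda S_v$.
Write $\phi=v+h/\sqrt2$, and let $\hat\theta$ be the fluctuation of the phase
of $S$. In terms of mass eigenstates, $h=\sum O_ih_i$ and
$\hat\theta=\sum\theta_ih_i$. The known photon diagram, Eq.~(2.2) of
Ref.~\cite{BHZ} with $N_cQ_t^2$ replaced by 1, reads
\be
\frac{|d_e^\gamma|}{e}=\frac{C}{\sqrt2\,v}
\Big|\sum_iO_i\theta_i\,f\Big(\frac{|\mu_v|^2}{m_i^2}\Big)\Big|,\qquad
C=\frac{\alpha m_e}{16\pi^3}=1.48\times10^{-22}\ \mathrm{GeV^2\,cm},
\label{BZ}
\ee
where $f(x)=x\int_0^1d\xi\,\ln[x/(\xi(1-\xi))]/[x-\xi(1-\xi)]$. An elementary
integration verifies that
\be
f\Big(\frac{|\mu_v|^2}{m^2}\Big)=\int_0^\infty\!dQ\,\frac{W(Q)}{Q+m^2},\qquad
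W(Q)=\int_0^1\frac{d\xi\;|\mu_v|^2}{|\mu_v|^2+\xi(1-\xi)Q}.
\ee
The sum in Eq.~(\ref{BZ}) is thus $\int dQ\,W\langle\hat\theta h\rangle$, where
$\langle\hat\theta h\rangle$ is the Euclidean propagator at squared momentum
$Q$.

Stationarity of Eq.~(\ref{Vlow}) gives
\be
(t_s+\tilde av^2)S_v=-m_\theta^2|S_v|^2,\qquad
m_\theta^2=m_s^2+\lambda^2v^2,\qquad
\Im(\tilde aS_v)=I/m_\theta^2 .
\ee
Consequently $\hat\theta$ does not mix with the radial singlet mode. The
quadratic terms that contain it are
\be
|S_v|^2\big[(\partial\hat\theta)^2+m_\theta^2\hat\theta^2\big]
-2\sqrt2\,v\,\Im(\tilde aS_v)\,\hat\theta h .
\ee
The field equation of $\hat\theta$ then gives
\be
\langle\hat\theta h\rangle=\frac{\sqrt2\,v\,\lambda^2I}{m_\theta^2|\mu_v|^2}\,
\frac{G_h(Q)}{Q+m_\theta^2},\qquad G_h=\sum_i\frac{O_i^2}{Q+m_i^2}.
\ee
The $Z$ diagram follows on replacing the photon propagator by that of the $Z$,
and the charges by the vector couplings. Its relative coefficient is
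$c_Z=(\frac14-s_W^2)(\frac12-s_W^2)/(s_W^2c_W^2)\approx0.03$, which is
positive. Altogether,
\be
\frac{|d_e|}{e}=C\,\Phi\,\frac{\lambda^2|I|}{m_\theta^2|\mu_v|^2},\qquad
\Phi=\int_0^\infty\!dQ\,\Big(1+\frac{c_ZQ}{Q+m_Z^2}\Big)
\frac{W(Q)\,G_h(Q)}{Q+m_\theta^2}.
\label{de}
\ee

The integrand is positive for every scalar spectrum. Let $O_h^2$ be the doublet
fraction of the state at $m_h=125$~GeV, and set $A=6|\mu_v|^2$. Then
$G_h\ge O_h^2/(Q+m_h^2)$. Since $\xi(1-\xi)$ has mean $1/6$, Jensen's
inequality gives $W\ge A/(Q+A)$. Hence $\Phi\ge O_h^2\Phi_0$, where
\be
\Phi_0=\int_0^\infty\!\frac{A\,dQ}{(Q+A)(Q+m_h^2)(Q+m_\theta^2)}
=\frac{L(m_h^2)-L(m_\theta^2)}{m_\theta^2-m_h^2},\quad
L(x)=\frac{A\ln(A/x)}{A-x}.
\label{Phi0}
\ee

\subsection{EDM constraints on the baryon asymmetry}

Eliminating $I$ between Eqs.~(\ref{jump}) and (\ref{de}) gives the sum rule
\be
\frac{|d_e|}{e}=C\,\Phi\;
\frac{w_\sy w_\br}{m_\theta^2\,|\rho_\br-\rho_\sy|}\;
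\frac{|\mu_\sy\mu_\br|}{|\mu_v|^2}\;|\sin\Delta\theta| .
\label{sumrule}
\ee
Doing the same in Eq.~(\ref{wall}) gives, for every wall,
\be
\begin{pmatrix}\sup|J|\\[2pt] \sup|J'|\\[2pt] \int dz\,|J|\end{pmatrix}
\le\frac{|d_e|}{e}\,\frac{m_\theta^2|\mu_v|^2}{\lambda^2C\,\Phi}
\begin{pmatrix}m_-^{-1}-m_+^{-1}\\[2pt] m_+^2/m_-^2-1\\[2pt]
\mathrm{Var}(1/y)\end{pmatrix}.
\label{main}
\ee

In particular, $d_e=0$ implies $J(z)\equiv0$, and the usual ways of suppressing
the EDM do not help. Small $\tan\beta$ has no effect, because
Eq.~(\ref{sumrule}) does not contain $\beta$. Degenerate scalars leave $\Phi$
positive. Vanishing Higgs--singlet mixing means $\tilde a+\lambda^2S_v^*=0$,
which implies $I=0$ and removes the force as well. The model of
Ref.~\cite{DGK} escapes this conclusion because it has singlet self-couplings.

A simpler inequality follows if $\rho$ is monotonic and changes by at most
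$v^2$, and if the plasma does not lower the singlet mass, $m_-^2\ge m_s^2$.
Then both $m_+^2$ and $m_\theta^2$ are at most $m_-^2+\lambda^2v^2$, so that
$m_-^{-2}-m_+^{-2}\le\lambda^2v^2/(m_-^2m_\theta^2)$. Therefore
\be
\frac{|d_e|}{e}\ge C\,O_h^2\,\Phi_0\,\frac{m_-^2}{v^2}\,R,\qquad
R=\frac{1}{|\mu_v|^2}\int dz\,|\mu|^2|\theta'| .
\label{simple}
\ee
Since $w\ge y$, the same inequality holds with $R$ replaced by
$|\mu_\sy\mu_\br\sin\Delta\theta|/|\mu_v|^2$.

The bound is weakest for $m_\theta^2=m_-^2+\lambda^2v^2$. By Eq.~(\ref{Phi0}),
$m_-^2\Phi_0$ then increases with $m_-$ and $|\mu_v|$ and decreases with
$\lambda$. Evaluating it at the edge of the region $\lambda\le0.8$,
$|\mu_v|\ge100$~GeV, $O_h^2\ge0.9$ thus gives limits that hold throughout that
region. They are listed in Table~\ref{tab}. The values of $m_-$ shown are
natural ones. At high temperature $m_-^2=m_s^2+\lambda^2T^2/3$, so that
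$m_-\gtrsim30$~GeV for $\lambda\ge0.5$ and $T=100$~GeV.

\begin{table}[t]
\centering
\begin{tabular}{cccc}
\hline
$m_-$ at least & $\Phi_0$ at the edge [GeV$^{-2}$] &
$|d_e|/R$ at least [$e\,$cm] & $R$ at most\\
\hline
30 GeV  & $3.88\times10^{-5}$ & $1.5\times10^{-28}$ & 0.027\\
50 GeV  & $3.70\times10^{-5}$ & $4.0\times10^{-28}$ & 0.011\\
100 GeV & $3.05\times10^{-5}$ & $1.3\times10^{-27}$ & 0.0031\\
\hline
\end{tabular}
\caption{Limits on the integrated source from Eq.~(\ref{simple}). The last
column uses the measurement of Ref.~\cite{JILA}.\label{tab}}
\end{table}

The typical wall shown in Ref.~\cite{HKPS2} has $\Delta\theta=0.119$. For
$|\mu_\sy\mu_\br|\approx|\mu_v|^2$, such a jump exceeds the three limits by
factors of about 4, 11 and 38. These minimal EDMs lie well below the limit of
2006, which is why the effect did not matter then.

Converting $R$ into $\eta$ requires a transport calculation, and here we give
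only an estimate. Ref.~\cite{HKPS2} uses the profiles $|\mu|=\mu_0(1-x)$,
$\theta=x\Delta\theta$, with $x=\frac12[1+\tanh(z/l_w)]$. For $M_2\approx1$~TeV
its results are fitted by
\be
10^{10}\eta\approx1.6\,\frac{\Delta\theta}{\pi\,l_w\,\mathrm{GeV}}\,
X^{5/2}e^{-X},\qquad X=\frac{\mu_0}{0.78\,T_c}.
\ee
Since $X^{5/2}e^{-X}<0.82$, a wall with $l_w=5/T_c$ and $T_c=100$~GeV needs
$\Delta\theta\gtrsim0.1$. For these profiles $\int dz\,|J|=\mu_0^2\Delta\theta/3$,
so $R\gtrsim0.035$ if $|\mu_v|\lesssim\mu_0$. This lies above all three limits.
The margin is comparable to the uncertainty of the transport calculation,
however, so we have not proved that the observed $\eta$ is out of reach. The
tenfold gain in sensitivity projected for ACME~III~\cite{ACME} would lower each
limit by the same factor.

Sfermions, gauginos or a second doublet of finite mass add further terms to
$d_e$. These vanish as the masses grow, whereas Eq.~(\ref{de}) does not. They
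can cancel it, but only through a relation between otherwise independent
parameters.

\section{Conclusions}

In the mean-field nMSSM, Eq.~(\ref{crit}) decides the order of the transition
exactly when $M_H>M_*$. In the decoupling limit, the electron EDM bounds the
CP-violating force in every wall and has no blind spot. A source above this
bound requires a cancellation in the EDM, or additional terms such as singlet
self-couplings.

\begin{thebibliography}{99}

\bibitem{HKPS1} S.~J.~Huber, T.~Konstandin, T.~Prokopec and M.~G.~Schmidt,
hep-ph/0608017.

\bibitem{HKPS2} S.~J.~Huber, T.~Konstandin, T.~Prokopec and M.~G.~Schmidt,
Nucl.\ Phys.\ B {\bf 757} (2006) 172 [hep-ph/0606298].

\bibitem{MMW} A.~Menon, D.~E.~Morrissey and C.~E.~M.~Wagner,
Phys.\ Rev.\ D {\bf 70} (2004) 035005 [hep-ph/0404184].

\bibitem{JILA} T.~S.~Roussy {\it et al.}, Science {\bf 381} (2023) 46
[arXiv:2212.11841].

\bibitem{EKR} J.~R.~Espinosa, T.~Konstandin and F.~Riva, arXiv:1107.5441.

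\bibitem{CHLS} K.~Cheung, T.-J.~Hou, J.~S.~Lee and E.~Senaha, arXiv:1102.5679.

\bibitem{KMNW} S.~F.~King, M.~M\"uhlleitner, R.~Nevzorov and K.~Walz,
arXiv:1508.03255.

\bibitem{Revisit} {\it Revisiting the Electron EDM in the NMSSM},
arXiv:2507.06320.

\bibitem{EGKR} J.~R.~Espinosa, B.~Gripaios, T.~Konstandin and F.~Riva,
JCAP {\bf 01} (2012) 012 [arXiv:1110.2876].

\bibitem{FHS} K.~Fuyuto, J.~Hisano and E.~Senaha, arXiv:1510.04485.

\bibitem{BGS} L.~Bian, H.-K.~Guo and J.~Shu, arXiv:1704.02488.

\bibitem{DGK} S.~V.~Demidov, D.~S.~Gorbunov and D.~V.~Kirpichnikov,
arXiv:1608.01985.

\bibitem{IS} C.~Idegawa and E.~Senaha, arXiv:2309.09430.

\bibitem{KPSW} K.~Kainulainen, T.~Prokopec, M.~G.~Schmidt and S.~Weinstock,
JHEP {\bf 0106} (2001) 031 [hep-ph/0105295].

\bibitem{MMNN} M.~Maniatis, A.~von Manteuffel, O.~Nachtmann and F.~Nagel,
hep-ph/0605184.

\bibitem{Baum} S.~Baum, M.~Carena, N.~R.~Shah, C.~E.~M.~Wagner and Y.~Wang,
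arXiv:2009.10743.

\bibitem{Romao} J.~C.~Rom\~ao, Phys.\ Lett.\ B {\bf 173} (1986) 309.

\bibitem{BZ} S.~M.~Barr and A.~Zee, Phys.\ Rev.\ Lett.\ {\bf 65} (1990) 21.

\bibitem{BHZ} J.~Brod, U.~Haisch and J.~Zupan, arXiv:1310.1385.

\bibitem{ACME} S.~Liu {\it et al.}, arXiv:2608.11439.

\end{thebibliography}
\end{document}
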